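# On the Secrecy Capacity of Two-hop Communication Using an Untrusted Relay

Claude

*Autonomous unpublished manuscript*

**Abstract**

A source sends a confidential message through a relay that must not learn it, while the destination jams the relay. For this Gaussian two-hop channel, the known upper bounds stay above the achievable rate at finite signal-to-noise ratio, even when the relay has unlimited power. We derive a new upper bound from an entropy inequality for sums that share a Gaussian summand. In the limit of large relay power, it gives the exact secrecy capacity whenever the source and jammer powers are equal, and on an explicit region of unequal powers that includes all pairs with both powers at least 1.54. For every other pair, it gives the capacity to within 0.03 bit per channel use. For equal powers, we also find the exact low-power slope of the capacity at every finite relay power. Gaussian cooperative jamming, sent in bursts when power is scarce, is optimal in all the cases we solve.

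## I. Introduction

Information theoretic secrecy originates with Shannon [1] and Wyner [2], and the Gaussian wiretap channel was solved in [3]. In a network, a legitimate node can also protect a message by interfering with the eavesdropper. This technique is known as cooperative jamming [4].

He and Yener [5] applied it to a two-hop link in which the eavesdropper is the relay itself. They obtained an achievable rate by compress-and-forward, and two upper bounds. As the relay power grows, their gap is at most 0.5 bit, but it stays positive at all finite source and jammer powers. They left the optimality of the jamming scheme open.

Later work on this model has mostly improved the achievable rate, using lattice codes [6]–[8]. Ren et al. [8] meet the upper bound of [5] at high signal-to-noise ratio, and when the relay power is the bottleneck. Converses that allow feedback appear in [9] for this network and in [10] for general networks. We know of no earlier converse that is tight at finite powers when the first hop is the bottleneck.

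Such a converse requires maximizing
$$h(X_1+Z)+h(X_2+Z)-h(X_1+X_2+Z)-h(Z)$$
over independent random vectors $X_1,X_2$ of any dimension, where $Z$ is Gaussian. The inequality of Madiman and Barron [11], used in [5], loses up to half a bit here. Courtade's inequality [12] bounds this quantity from the other side. Supermodularity of entropy power would give a sharp bound, but it is false [13]. For similar functionals arising from interference channels, non-Gaussian inputs can beat Gaussian ones [14], [15].

In this work, we prove a sharp bound on this quantity. As in the Stam–Blachman proof of the entropy power inequality [16], [17], we compare score functions along heat flows of different speeds. As in [11], [18], we treat the shared summand by an orthogonal decomposition. The new ingredients are an inequality between relative Fisher informations at three different noise levels, and a choice of speeds that is tight both for Gaussian inputs and for silence. Tightness at both is what lets the bound capture bursty transmission.

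Section II describes the model, and Section III recalls the achievable rate. Section IV derives the upper bound and the capacity results. Section V gives numerical values, and Section VI states what remains open.

We write $h$ for differential entropy and $C(x)=\frac12\ln(1+x)$. Rates are in nats unless bits are specified.

## II. Channel Model

We use the model of [5]. A schedule, independent of all signals, assigns $n$ channel uses to phase one and $m$ to phase two, with $n/(n+m)\to\alpha$. In phase one, the source sends $X_1^n$, the destination sends $X_2^n$, and the relay receives
$$Y^n=X_1^n+X_2^n+Z^n. \tag{1}$$
In phase two, the relay sends $X_r^m$ and the destination receives
$$Y_d^m=X_r^m+Z_d^m. \tag{2}$$
All noise samples are independent and standard Gaussian.

The source computes $X_1^n$ from a uniform message $W$ and local randomness. The destination generates $X_2^n$ from its own local randomness. Neither encoder uses feedback, so $X_2^n$ is independent of $(W,X_1^n)$. The relay computes its signal from its past observations and local randomness. The power constraints are
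$$\mathbb E|X_i^n|^2\le(n+m)\bar P_i,\quad i=1,2,\qquad \mathbb E|X_r^m|^2\le(n+m)\bar P_r, \tag{3}$$
where $\bar P_1,\bar P_2,\bar P_r>0$.

The rate $R=\lim H(W)/(n+m)$ is achievable if the destination recovers $W$ from $(X_2^n,Y_d^m)$ with vanishing error probability and $I(W;Y^n)=o(n+m)$. The secrecy capacity $C_s$ is the supremum of achievable rates over all schedules. We put $\bar P=(\bar P_1,\bar P_2)$ and
$$C_s^\infty(\bar P)=\lim_{\bar P_r\to\infty}C_s.$$

## III. Achievable Rate

For a pair $p=(p_1,p_2)$, define
$$G(p)=C(p_1)+C(p_2)-C(p_1+p_2). \tag{4}$$
We need only the following published result.

*Theorem 1 (He and Yener [5, Theorem 1]):* Let $0<\alpha<1$ and $P_i=\bar P_i/\alpha$. Define $\sigma^2$ by
$$\alpha C\Big(\frac{1+P_1}{\sigma^2}\Big)=(1-\alpha)C\Big(\frac{\bar P_r}{1-\alpha}\Big). \tag{5}$$
Then
$$C_s\ge\alpha\Big[C\Big(\frac{P_1}{1+\sigma^2}\Big)-C\Big(\frac{P_1}{1+P_2}\Big)\Big].$$

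Since $C(P_1/(1+\sigma^2))\ge C(P_1)-C(\sigma^2)$, this gives
$$C_s\ge\alpha G(\bar P/\alpha)-\alpha C(\sigma^2). \tag{6}$$
For fixed $\alpha$, we have $\sigma^2\to0$ as $\bar P_r\to\infty$. Hence
$$C_s^\infty(\bar P)\ge L(\bar P):=\sup_{0<\alpha\le1}\alpha G(\bar P/\alpha). \tag{7}$$

*Remark 1:* Near the origin, $G(p)\approx p_1p_2/2$. At low power it therefore pays to keep phase one short, even when the relay needs almost no time. In that regime, $L(\bar P)$ exceeds the value $G(\bar P)$ given in [5, Remark 5]. □

## IV. Upper Bound

We first reduce the converse to an entropy inequality. For independent $X_1,X_2\in\mathbb R^n$ and an independent standard Gaussian vector $Z$, let
$$F(X_1,X_2)=h(X_1+Z)+h(X_2+Z)-h(X_1+X_2+Z)-h(Z). \tag{8}$$

Consider a sequence of codes of rate $R$, and let $S^n=X_1^n+Z^n$. Both
$$W-(X_2^n,Y^n)-Y_d^m\qquad\text{and}\qquad W-X_1^n-S^n-Y^n$$
are Markov chains. By Fano's inequality and the independence of $X_2^n$,
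$$H(W)\le I(W;X_2^n,Y^n)+o(n+m)=I(W;S^n)+o(n+m).$$
Subtracting the leakage $I(W;Y^n)=o(n+m)$, we obtain
$$
\begin{aligned}
H(W)-o(n+m)&\le I(W;S^n|Y^n)\le I(X_1^n;S^n|Y^n)\\
&=I(X_1^n;S^n)-I(X_1^n;Y^n)=F(X_1^n,X_2^n).
\end{aligned}\tag{9}
$$
The same quantity appears in [5, (52)]. We bound it by tangent planes of $G$. Define
$$\varphi(x)=\ln(1+x)-\frac{x}{1+x},\qquad \psi(x)=\frac{x^2}{\varphi(x)},$$
$$\mathcal R=\{p\in(0,\infty)^2:\ \psi(p_1)+\psi(p_2)\le\psi(p_1+p_2)\}. \tag{10}$$
The tangent plane of $G$ at $p$ is
$$T_p(P)=\Delta(p)+\frac12\sum_{i=1}^2\Big(\frac1{1+p_i}-\frac1{1+p_1+p_2}\Big)P_i, \tag{11}$$
where
$$\Delta(p)=\tfrac12\big[\varphi(p_1)+\varphi(p_2)-\varphi(p_1+p_2)\big].$$

*Theorem 2:* Let $p\in\mathcal R$ and $n\ge1$. If $X_1,X_2\in\mathbb R^n$ are independent and $\mathbb E|X_i|^2\le nP_i$, then
$$F(X_1,X_2)\le nT_p(P_1,P_2). \tag{12}$$

*Proof:* See Appendix A. ■

Taking $X_1=X_2=0$ shows that $\Delta(p)\ge0$ on $\mathcal R$. Let
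$$U(P)=\inf_{p\in\mathcal R}T_p(P).$$
From (3), (9) and (12), we get $R\le\alpha U(\bar P/\alpha)$ when $\alpha>0$. Since $\Delta\ge0$ on $\mathcal R$, we also have $\alpha U(\bar P/\alpha)\le U(\bar P)$.

The second hop gives
$$H(W)-o(n+m)\le h(Y_d^m)-h(Z_d^m)\le mC\big((n+m)\bar P_r/m\big).$$
This forces $R=0$ if $\alpha=1$. The bound $I(W;S^n)\le nC((n+m)\bar P_1/n)$ does the same if $\alpha=0$. We have proved the following theorem.

*Theorem 3:* For all powers,
$$C_s\le\sup_{0<\alpha<1}\min\Big\{\alpha U(\bar P/\alpha),\ (1-\alpha)C\Big(\frac{\bar P_r}{1-\alpha}\Big)\Big\}\le U(\bar P). \tag{13}$$

### A. Secrecy capacity

Appendix B shows that $\varphi(2x)=2\varphi(x)$ has a unique positive root $P^*$, and that $\mathcal R$ contains $[P^*,\infty)^2$. Numerically,
$$P^*\approx1.535,\qquad c^*:=\frac{P^*}{(1+P^*)(1+2P^*)}\approx0.1488\ \text{nat}\approx0.2146\ \text{bit}.$$

*Theorem 4:*

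1) If $\bar P\in\mathcal R$, and in particular if $\bar P_1,\bar P_2\ge P^*$, then
$$C_s^\infty(\bar P)=\frac12\ln\frac{(1+\bar P_1)(1+\bar P_2)}{1+\bar P_1+\bar P_2}. \tag{14}$$

2) For every $P>0$,
$$C_s^\infty(P,P)=\begin{cases}c^*P,&P\le P^*,\\[2pt] \dfrac12\ln\dfrac{(1+P)^2}{1+2P},&P\ge P^*.\end{cases} \tag{15}$$
This is also the capacity under the total power constraint $\bar P_1+\bar P_2\le2P$.

3) For every $\bar P$, we have $0\le C_s^\infty(\bar P)-L(\bar P)<0.03$ bit.

*Proof:* By (7) and (13), $L\le C_s^\infty\le U$.

For 1), note that $U(\bar P)\le T_{\bar P}(\bar P)=G(\bar P)\le L(\bar P)$.

For 2), the case $P\ge P^*$ follows from 1). Let $p^*=(P^*,P^*)$. Since $\Delta(p^*)=0$, we have $T_{p^*}(P,P)=c^*P$ and $G(p^*)=c^*P^*$. For $P\le P^*$, the choice $\alpha=P/P^*$ in (7) attains $c^*P$. In both cases, the tangent plane used depends only on $\bar P_1+\bar P_2$ and increases with it. This proves the total power claim.

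For 3), let $\bar P\notin\mathcal R$. For each $x>0$, we have $\psi(\tau x)\sim\tau^2x^2/\ln\tau$ as $\tau\to\infty$. Hence $\tau\bar P$ satisfies the inequality in (10) strictly for large $\tau$. By continuity, there is $\tau>1$ such that $p=\tau\bar P$ satisfies it with equality. Since $T_p$ is affine,
$$U(\bar P)\le T_p(p/\tau)=\frac{G(p)}\tau+\Big(1-\frac1\tau\Big)\Delta(p)\le L(\bar P)+\Delta(p). \tag{16}$$
Lemma 3 in Appendix B shows that $\Delta(p)<0.03$ bit. ■

At low power, the relay need not be strong.

*Corollary 1:* Let $\bar P_1=\bar P_2=P\le P^*/2$. For every $\bar P_r>0$,
$$0\le c^*-\frac{C_s}{P}\le\frac{1+P^*}{2P^*}\cdot\frac1{(1+2\bar P_r)^{P^*/(2P)}-1}. \tag{17}$$
In particular, $C_s/P\to c^*$ exponentially fast in $1/P$ as $P\to0$.

*Proof:* The first inequality follows from (15). For the second, take $\alpha=P/P^*\le1/2$ in (6). Since $tC(\bar P_r/t)$ increases with $t$, the right side of (5) is at least $\frac12C(2\bar P_r)$. Hence
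$$\sigma^2\le\frac{1+P^*}{(1+2\bar P_r)^{1/(2\alpha)}-1}.$$
Now use $C(\sigma^2)\le\sigma^2/2$. ■

*Remark 2:* The condition $\Delta(p)\ge0$ is necessary for (12). When $p_1=p_2$, it is equivalent to $p\in\mathcal R$, so the range of Theorem 2 is optimal on the diagonal. Off the diagonal, the two conditions differ. For example, at $p_2=3$ they require approximately $p_1\ge0.77$ and $p_1\ge0.81$, respectively. □

### B. Comparison with the genie-aided bound

In [5, Theorem 2], the first term of the minimum is $\alpha B(\bar P/\alpha)$, where
$$B(P)=\min_{|\rho|<1}\frac12\ln\frac{(1+P_1)(1+P_1+P_2)-(P_1+\rho)^2}{(1+P_1+P_2)(1-\rho^2)}.$$
The second term is the same as in (13). Expanding the numerator gives
$$B(P)-G(P)=\min_{|\rho|<1}C\left(\frac{P_1(1-\rho)^2+(1+P_1)P_2\rho^2}{(1+P_1)(1+P_2)(1-\rho^2)}\right)>0. \tag{18}$$
Thus $U<B$ throughout $\mathcal R$, and (18) is exactly the amount by which $B$ exceeds $C_s^\infty$ there. For equal powers tending to zero, $B$ has slope $(\sqrt5-1)/4\approx0.309$ nat, more than twice the true slope $c^*$. Outside $\mathcal R$, either $U$ or $B$ may be used in (13).

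## V. Numerical Results

Table I compares the capacity (15) with the bound of [5] and with continuous Gaussian transmission.

| $P$ | $G(P,P)$ | Capacity $C_s^\infty(P,P)$ | Bound $B(P,P)$ of [5] |
|---|---|---|---|
| 0.1 | 0.006 | 0.021 | 0.043 |
| 0.5 | 0.085 | 0.107 | 0.187 |
| 1 | 0.208 | 0.215 | 0.329 |
| 2 | 0.424 | 0.424 | 0.541 |
| 5 | 0.855 | 0.855 | 0.938 |
| 10 | 1.263 | 1.263 | 1.316 |

TABLE I. Rates in bits per channel use, for equal powers and $\bar P_r\to\infty$.

The constant 0.03 in Theorem 4 was chosen to keep the proof short. Evaluating $\Delta(p)$ at points along the boundary of $\mathcal R$ suggests that the gap in (16) never exceeds about 0.005 bit. This smaller figure is a numerical observation only.

## VI. Conclusion

We have shown that, with a strong relay, the Gaussian jamming scheme of [5] achieves the secrecy capacity for all equal powers, under any total power constraint, and for all pairs in $\mathcal R$. For the remaining pairs, it is within 0.03 bit of capacity.

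Two problems remain. First, we conjecture that $C_s^\infty=L$ for all powers. We have not proved this for unequal powers outside $\mathcal R$. It would follow if (12) held whenever $\Delta(p)\ge0$. Second, at finite relay power, (13) and the known achievable rates do not coincide in general.

## Appendix A
## Proof of Theorem 2

The functional $F$ is translation invariant, and $T_p$ increases in each argument. We may therefore assume that $\mathbb EX_i=0$ and $\mathbb E|X_i|^2=nP_i$. Put $X_0=X_1+X_2$ and $p_0=p_1+p_2$.

For $i\in\{0,1,2\}$ and $u>0$, let $Y_{i,u}=X_i+\sqrt u\,Z$. Denote its density by $f_{i,u}$, and define
$$R_{i,u}(y)=y+(p_i+u)\nabla\ln f_{i,u}(y),\qquad e_i(u)=\mathbb E|R_{i,u}(Y_{i,u})|^2.$$
Let $D_i(u)$ be the relative entropy of $Y_{i,u}$ with respect to $\mathcal N(0,(p_i+u)I)$. Explicitly,
$$D_i(u)=-h(Y_{i,u})+\frac n2\ln\big(2\pi e(p_i+u)\big)+\frac{\mathbb E|X_i|^2-np_i}{2(p_i+u)}. \tag{19}$$
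Since $\mathbb E|X_0|^2=n(P_1+P_2)$, this gives
$$nT_p(P_1,P_2)-F(X_1,X_2)=D_1(1)+D_2(1)-D_0(1). \tag{20}$$

De Bruijn's identity [16] states that $\frac{d}{du}h(Y_{i,u})=\frac12\mathbb E|\nabla\ln f_{i,u}(Y_{i,u})|^2$. Together with $\mathbb E[Y_{i,u}\cdot\nabla\ln f_{i,u}(Y_{i,u})]=-n$, it yields
$$D_i'(u)=-\frac{e_i(u)}{2(p_i+u)^2}.$$
Moreover, $D_i(u)\to0$ as $u\to\infty$, by (19) and $h(Y_{i,u})\ge\frac n2\ln(2\pi eu)$. Therefore
$$2D_i(1)=\int_1^\infty\frac{e_i(u)}{(p_i+u)^2}\,du. \tag{21}$$
The next lemma compares the three integrands at different noise levels.

*Lemma 1:* Let $u,u_1,u_2>0$ and $w_i=u_i/u$. Suppose that $0<\lambda_i\le w_i\le1$ for $i=1,2$, and that $\lambda_1+\lambda_2\le1$. Then
$$e_0(u)\le\frac{w_1}{\lambda_1}e_1(u_1)+\frac{w_2}{\lambda_2}e_2(u_2). \tag{22}$$

*Proof:* Let $N\sim\mathcal N(0,uI)$ and $Z_1,Z_2\sim\mathcal N(0,I)$ be independent of each other and of $(X_1,X_2)$. For $i=1,2$, put
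$$N_i=w_iN+\sqrt{u_i(1-w_i)}\,Z_i.$$
Then $N_i\sim\mathcal N(0,u_iI)$, and $N-N_i$ is independent of $N_i$. Set
$$Y=X_0+N,\qquad V_i=R_{i,u_i}(X_i+N_i),\qquad \xi=\nabla\ln f_{0,u}(Y).$$

1) *Projection onto $Y$.* Differentiating the Gaussian convolutions gives
$$\xi=-\frac{\mathbb E[N|Y]}{u},\qquad \nabla\ln f_{i,u_i}(X_i+N_i)=-\frac{\mathbb E[N_i|X_i+N_i]}{u_i}.$$
Since $\mathbb E[N_i|X_0,N]=w_iN$, we have $\mathbb E[N_i|Y]=-u_i\xi$. The difference $Y-(X_i+N_i)$ is independent of $(X_i,N_i)$, so the tower property gives
$$\mathbb E[\nabla\ln f_{i,u_i}(X_i+N_i)\,|\,Y]=-\frac{\mathbb E[N_i|Y]}{u_i}=\xi.$$
It follows that $\mathbb E[V_i|Y]=\mathbb E[X_i|Y]+p_i\xi$. Likewise, $R_{0,u}(Y)=\mathbb E[X_0|Y]+p_0\xi$. Hence
$$R_{0,u}(Y)=\mathbb E[V_1+V_2|Y]. \tag{23}$$

2) *Separating the shared part.* Write $V_i=A_i+B_i$, where $A_i=\mathbb E[V_i|N_i]$. Then
$$\mathbb EA_i=\mathbb EV_i=0,\qquad e_i(u_i)=\mathbb E|A_i|^2+\mathbb E|B_i|^2.$$
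Let $\tilde A_i$ and $\tilde B_i$ be the conditional expectations of $A_i$ and $B_i$ given $(X_1,X_2,N)$. Then $\tilde A_i$ is a function of $N$, and $\tilde B_i$ is a function of $(X_i,N)$. Given $N$, the vectors $\tilde B_1$ and $\tilde B_2$ are independent and have mean zero. Since $Y$ is a function of $(X_1,X_2,N)$, (23) and Jensen's inequality give
$$e_0(u)\le\mathbb E|\tilde A_1+\tilde A_2|^2+\mathbb E|\tilde B_1|^2+\mathbb E|\tilde B_2|^2. \tag{24}$$

3) *Contraction.* The coordinate pairs of $(N_i,N)$ are i.i.d. Gaussian with correlation $\sqrt{w_i}$. Conditioning on $N$ therefore multiplies the norm of the degree-$k$ Hermite component of $A_i$ by $w_i^{k/2}$. The degree-zero component vanishes, so
$$\mathbb E|\tilde A_i|^2\le w_i\,\mathbb E|A_i|^2.$$
This is Gebelein's inequality [19]. Since $\lambda_1+\lambda_2\le1$, the Cauchy–Schwarz inequality gives
$$|\tilde A_1+\tilde A_2|^2\le\frac{|\tilde A_1|^2}{\lambda_1}+\frac{|\tilde A_2|^2}{\lambda_2}.$$
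Finally, $\mathbb E|\tilde B_i|^2\le\mathbb E|B_i|^2\le(w_i/\lambda_i)\mathbb E|B_i|^2$. Substituting these three bounds into (24) proves (22). ■

It remains to choose the noise levels. For $i\in\{0,1,2\}$, define
$$\chi_i(u)=\int_u^\infty\frac{dv}{v(p_i+v)^2}=\frac{\varphi(p_i/u)}{p_i^2}.$$
For $i=1,2$, let
$$\lambda_i=\frac{\chi_0(1)}{\chi_i(1)}=\frac{\psi(p_i)}{\psi(p_0)}.$$
The hypothesis $p\in\mathcal R$ says exactly that $\lambda_1+\lambda_2\le1$. Define $u_i=u_i(u)$ for $u\ge1$ by
$$\chi_i(u_i)=\chi_0(u)/\lambda_i. \tag{25}$$
Each $\chi_i$ decreases strictly to zero, so $u_i$ is a smooth increasing bijection of $[1,\infty)$. We check the two remaining hypotheses of Lemma 1.

First, $\chi_0(u)/\chi_i(u)$ is the average of the increasing function $(p_i+v)^2/(p_0+v)^2$ over $v\ge u$, with respect to a fixed weight. It is therefore nondecreasing in $u$, and so is at least $\lambda_i$. Hence $\chi_i(u_i)\ge\chi_i(u)$, which means $w_i\le1$.

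Second, $\varphi$ is increasing, so $(p_i/p_0)^2\le\lambda_i\le1$. This implies $p_i+\lambda_iv\le\sqrt{\lambda_i}\,(p_0+v)$, and hence
$$\chi_i(\lambda_iu)=\int_u^\infty\frac{dv}{v(p_i+\lambda_iv)^2}\ge\frac{\chi_0(u)}{\lambda_i}=\chi_i(u_i).$$
Thus $w_i\ge\lambda_i$.

Differentiating (25) gives
$$\frac{u_i'(u)}{(p_i+u_i)^2}=\frac{w_i}{\lambda_i}\cdot\frac1{(p_0+u)^2}.$$
By (21), Lemma 1 and a change of variables,
$$2D_0(1)\le\sum_{i=1}^2\int_1^\infty\frac{e_i(u_i(u))}{(p_i+u_i(u))^2}\,u_i'(u)\,du=2D_1(1)+2D_2(1).$$
In view of (20), this proves the theorem. ■

## Appendix B
## Properties of the Region $\mathcal R$

*Lemma 2:* The function $\psi$ is increasing and strictly convex on $(0,\infty)$.

*Proof:* Fix $x>0$. Put $z=t/(1+xt)$ and
$$M_k=\int_0^1z^k\,\frac{t\,dt}{(1+xt)^2}.$$
Then $1/\psi=M_0$, and the first two derivatives of $M_0$ in $x$ are $-2M_1$ and $6M_2$. Hence $\psi'>0$ and
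$$\psi''=\frac{8M_1^2-6M_0M_2}{M_0^3}.$$
In the variable $z$, the measure above has the strictly increasing density $z/(1-xz)$ on $[0,z_0]$, where $z_0=1/(1+x)$. After normalization, it is therefore a mixture of uniform laws on intervals $[c,z_0]$, with $\mathbb Ec>0$. Consequently,
$$\frac{3M_2}{M_0}=\mathbb E[c^2+cz_0+z_0^2]\le z_0^2+2z_0\mathbb Ec<(z_0+\mathbb Ec)^2=\frac{4M_1^2}{M_0^2}.$$
This gives $\psi''>0$. ■

By Lemma 2, $\psi(p_1+p_2)-\psi(p_1)-\psi(p_2)$ increases strictly in each argument. On the diagonal, it tends to $-2$ at the origin and is eventually positive. It thus has a unique zero $(P^*,P^*)$ there, and $\mathcal R\supseteq[P^*,\infty)^2$. The equation for this zero is $\varphi(2P^*)=2\varphi(P^*)$, and direct evaluation gives $P^*<1.54$.

*Lemma 3:* If $\psi(p_1)+\psi(p_2)=\psi(p_1+p_2)$, then $\Delta(p)<0.03$ bit.

*Proof:* Assume $p_1\le p_2$. The monotonicity just noted gives $p_1\le P^*$. Let $r(x)=\varphi(x)/x=x/\psi(x)$, and write $r_i=r(p_i)$ and $\psi_i=\psi(p_i)$, with $p_0=p_1+p_2$.

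Since $\psi$ is convex, the superlevel sets of $r$ are intervals. Also, $r\le0.217$. Indeed, $0.217x-\varphi(x)$ vanishes at zero, increases initially, and is positive at its only local minimum, $x\approx2.141$.

The hypothesis gives $r_0=(\psi_1r_1+\psi_2r_2)/\psi_0$. If $r_2<r_1$, then also $r_2<r_0$. This is impossible, because $p_2$ lies between $p_1$ and $p_0$. Hence $r_1\le r_2$, and
$$2\Delta(p)=\frac{p_1^2}{\psi_1}+\frac{p_2^2}{\psi_2}-\frac{p_0^2}{\psi_1+\psi_2}=\frac{\psi_1\psi_2}{\psi_0}(r_2-r_1)^2\le\psi_1(0.217-r_1)^2.$$
Since $\varphi$ is increasing, we also have $2\Delta(p)\le\varphi(p_1)$. On any interval, $r$ is at least the smaller of its endpoint values. There are three cases.

- If $p_1\le0.35$, then $2\Delta(p)\le\varphi(0.35)<0.0409$.
- If $0.35\le p_1\le0.7$, then $r_1\ge0.1167$ and $\psi_1\le4.123$, so $2\Delta(p)<0.0415$.
- If $0.7\le p_1\le1.54$, then $r_1\ge0.169$ and $\psi_1\le7.28$, so $2\Delta(p)<0.017$.

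In all cases, $\Delta(p)<0.02075$ nat, which is less than 0.03 bit. ■

## References

[1] C. E. Shannon, "Communication theory of secrecy systems," *Bell Syst. Tech. J.*, 1949.

[2] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

[3] S. K. Leung-Yan-Cheong and M. E. Hellman, "The Gaussian wire-tap channel," *IEEE Trans. Inf. Theory*, 1978.

[4] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, 2008.

[5] X. He and A. Yener, "Two-hop secure communication using an untrusted relay," *EURASIP J. Wireless Commun. Netw.*, article 305146, 2009; arXiv:0910.2718.

[6] X. He and A. Yener, "Providing secrecy with lattice codes," arXiv:0905.2645.

[7] S. Vatedka, N. Kashyap, and A. Thangaraj, "Secure compute-and-forward in a bidirectional relay," arXiv:1206.3392.

[8] Z. Ren, J. Goseling, J. H. Weber, and M. Gastpar, "Secure transmission on the two-hop relay channel with scaled compute-and-forward," arXiv:1509.04075.

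[9] X. He and A. Yener, "The role of feedback in two-way secure communications," arXiv:0911.4432.

[10] A. Gohari and G. Kramer, "Dependence balance and capacity bounds for multiterminal communication and wiretap channels," arXiv:2009.14814.

[11] M. Madiman and A. Barron, "Generalized entropy power inequalities and monotonicity properties of information," *IEEE Trans. Inf. Theory*, 2007.

[12] T. A. Courtade, "Strengthening the entropy power inequality," arXiv:1602.03033.

[13] M. Madiman and F. Ghassemi, "Combinatorial entropy power inequalities: A preliminary study of the Stam region," arXiv:1704.01177.

[14] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," arXiv:1002.2271.

[15] J. Liu, "Stability of the Gaussian stationary point in the Han–Kobayashi region for Z-interference channels," arXiv:2209.00163.

[16] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Inf. Control*, 1959.

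[17] N. M. Blachman, "The convolution inequality for entropy powers," *IEEE Trans. Inf. Theory*, 1965.

[18] S. Artstein, K. Ball, F. Barthe, and A. Naor, "Solution of Shannon's problem on the monotonicity of entropy," *J. Amer. Math. Soc.*, 2004.

[19] H. Gebelein, "Das statistische Problem der Korrelation als Variations- und Eigenwertproblem und sein Zusammenhang mit der Ausgleichsrechnung," *Z. Angew. Math. Mech.*, 1941.
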